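# Koszul duality for Legendrian and wrapped invariants without connectivity hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekholm and Lekili proved that the Chekanov–Eliashberg algebra of a Legendrian is Koszul dual to the Floer algebra of a filling under a simple-connectivity hypothesis, and asked when duality holds in general. We give necessary and sufficient conditions for arbitrary gradings. For smooth dg algebras of countable dimension, duality is decided in a finite range of degrees, read off from the degrees of the generators. When it holds, it is automatically an equivalence between perfect modules on one side and finite-dimensional modules on the other. For a connected embedded Lagrangian we characterise duality by Viterbo restriction and the fundamental group.

## 1. Introduction

### 1.1 Previous results

Fix a field $k$, and let $\mathbf k$ be a finite product of copies of $k$. Let $L$ be an exact filling of a Legendrian $\Lambda$, with $HW^*(L)=0$. Ekholm and Lekili identify $CF^*(L)$ with $\mathrm{RHom}_{CE^*(\Lambda)}(\mathbf k,\mathbf k)$. Their main theorem [EL, Theorem 6] says that
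$$CE^*(\Lambda)\longrightarrow \mathrm{RHom}_{CF^*(L)}(\mathbf k,\mathbf k)\tag{1.1}$$
is a quasi-isomorphism if the Legendrian coalgebra is locally finite and simply connected. They ask for a geometric characterisation of when (1.1) is a quasi-isomorphism.

The strongest later results that I know are these.

- Booth [Bo] and Fushimi [Fu] prove duality, with respect to $H^0/\mathrm{rad}\,H^0$, for connective dg algebras whose cohomology is finite-dimensional in each degree.
- Booth, Goodbody and Opper [BGO] compare duality with *reflexivity* in the sense of Kuznetsov and Shinder [KS]. They prove the two equivalent when $H^0$ is finite-dimensional and the algebra is either connective, or coconnective with semisimple $H^0$. In general they obtain a two-out-of-three theorem with additional generation conditions.
- Both properties are known for special non-connective families, notably certain weighted homogeneous Milnor fibres [LU, Theorem 6.11] and surfaces [BGO].
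- Gao and Gao [GG] start from a Koszul-dualizing proper subcategory of a smooth category. They compare Efimov's category at infinity [Ef, GGV] with a singularity category, and show that the comparison is an equivalence exactly when the smooth category is reflexive. They verify reflexivity under the (co)connectivity hypotheses above.

### 1.2 New results

Gradings are cohomological. Modules are right modules unless stated otherwise. A complex or module is *finite* if its total cohomology is finite-dimensional, and $D_{\rm fd}$ denotes the derived category of (objectwise) finite modules.

A dg algebra $A$ is *semi-free* if it is the path algebra over $\mathbf k$ of a graded quiver with well-ordered arrows, where each $dv$ involves only earlier arrows. Every dg algebra has such a model.

If there are finitely many arrows, let $S$ be the set of all of them. For a general smooth $A$, let $S$ be a finite controlling set as in Lemma 2.1. Fix integers $a\ge0$ and $b\ge1$ such that
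$$-a\le |v|\le b\quad(v\in S),\qquad\text{and put}\qquad I=[1-b,\;a+1].$$

Let $\mathcal L$ be any set of finite $A$-modules, and let $\mathcal B$ be the full dg subcategory of $D(A)$ on $\mathcal L$. Put
$$\Psi M=\mathrm{RHom}_A(M,-)|_{\mathcal B},\qquad \widehat A=\mathrm{REnd}_{\mathcal B}(\Psi A)^{\rm op}.$$
We say that *duality holds for $\mathcal L$* if the natural map $c:A\to\widehat A$ is a quasi-isomorphism. Equivalently, $\Psi$ is fully faithful on $\mathrm{Perf}\,A$. For $A=CE^*(\Lambda)$ and $\mathcal L=\{\mathbf k\}$, the map $c$ is (1.1).

**Theorem A.** *Let $A$ be smooth, with $H^*(A)$ of countable dimension. The following are equivalent.*

1. *Duality holds for $\mathcal L$.*
2. *$H^i(c)$ is bijective for $-b\le i\le a+1$.*
3. *$H^i(A)$ is finite-dimensional for $i\in I$, and $\Psi$ is faithful on $\mathrm{Perf}\,A$.*
4. *$\Psi:(\mathrm{Perf}\,A)^{\rm op}\to D_{\rm fd}(\mathcal B^{\rm op})$ is an equivalence.*

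*If $\mathcal L=\{\mathbf k\}$ comes from an augmentation with kernel $J$, they are also equivalent to:*

5. *For each $m$ there is $n\ge m$ such that every cocycle in $J^n$ with degree in $I$ is a coboundary in $J^m$.*

*When these conditions hold, every $H^i(A)$ is finite-dimensional and $A$ is reflexive. Moreover, duality holds for some finite subset of $\mathcal L$, and this subset split-generates $D_{\rm fd}(A)$.*

The theorem applies to every Legendrian with finitely many Reeb chords. There $a$ and $b$ simply bound the degrees of the chords, and of the loop space generators if there are any. It also applies to the wrapped Fukaya category of every graded Weinstein manifold, which is smooth and generated by the cocores [Ga, CDGG, GPS]. In that case $\mathcal L$ may be any collection of compact branes.

Under the hypothesis of [EL], sufficiently long words never have degree in $I$, so (5) holds trivially. Thus (5) is the exact replacement for simple connectivity.

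The new implications are those from (2), (3) and (5) to (1), and from (1) to (4), together with the reduction to a finite subset. Degreewise finiteness and generation by all of $\mathcal L$ were known for Koszul-dualizing subcategories; see [Ef, GGV, GG].

**Corollary B.** *A smooth dg algebra with countable-dimensional cohomology is reflexive as soon as it is semireflexive. The comparison functor in the main theorem of [GG] is always a quasi-equivalence.*

For a connected embedded Lagrangian we answer the question of Ekholm and Lekili geometrically. Put $p=\operatorname{char}k$. When $p=0$, "finite $p$-group" means the trivial group.

**Theorem C.** *Let $K$ be a closed connected exact spin Lagrangian of Maslov class zero in a graded Weinstein manifold $W$. Duality between $\mathcal W(W)$ and $CF^*(K)$ holds if and only if both of the following hold:*

- *Viterbo restriction from $\mathcal W(W)$ to $\mathcal W(T^*K)$ is a Morita equivalence;*
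- *$\pi_1K$ is a finite $p$-group.*

*If duality holds for one such $K\subset W$, it holds for all of them.*

Corollary 6.2 gives the Legendrian form. For fillings with intersecting components, our criteria are Floer-theoretic rather than topological. Corollary 5.3 expresses them through Dehn twists when the capped components are spheres.

## 2. Preliminaries

From now on $A$ is smooth and semi-free. We write $M^*$ for the graded linear dual. An unadorned $\otimes$ between modules is the derived tensor product over $A$. We write $\operatorname{top}M$ and $\operatorname{bot}M$ for the supremum and infimum of the degrees in which $H^*(M)\ne0$.

### 2.1 Resolutions

Let $V$ be the span of the arrows. There is a standard exact sequence of dg bimodules
$$0\to A\otimes_{\mathbf k}V\otimes_{\mathbf k}A\to A\otimes_{\mathbf k}A\to A\to0.\tag{2.1}$$
Consider a finite set $S$ of arrows that generates a dg subalgebra $A_S$. Every arrow lies in such a set. Let $V_S$ be its span, and put
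$$\Omega_S=A\otimes_{\mathbf k}V_S\otimes_{\mathbf k}A,\qquad R_S=\operatorname{Cone}(\Omega_S\to A\otimes_{\mathbf k}A).$$

For a bimodule $Y$, the complex $\mathrm{Hom}_{A^e}(\Omega_S,Y)$ is the complex $\mathrm{Der}(A_S,Y)$ of derivations vanishing on $\mathbf k$. This functor preserves quasi-isomorphisms and filtered colimits. A chain map $R_S\to Y$ consists of a degree zero cocycle $y$ commuting with $\mathbf k$, together with a primitive of its inner derivation in $\mathrm{Der}(A_S,Y)$.

We say that $S$ *controls* $A$ if some morphism $\sigma:A\to R_S$ in $D(A^e)$ sends $1$ to the class of $1\otimes1$. The composite $A\to R_S\to A$ is then the identity on cohomology, so $A$ is a retract of $R_S$. In particular, finite modules are perfect.

**Lemma 2.1.** *A controlling set exists. If there are finitely many arrows, the set of all arrows controls $A$.*

*Proof.* The second claim is (2.1). In general, $A$ is quasi-isomorphic to the filtered colimit of the $R_S$. By smoothness, its identity factors through some $\sigma:A\to R_S$. The classes $\sigma(1)$ and $1\otimes1$ agree in the colimit, so they agree after enlarging $S$. ∎

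Fix a controlling set $S$ and put $\ell=|S|+1$.

**Lemma 2.2.**

*(a) Every dg module is quasi-isomorphic to one with zero differential.*

*(b) A two-sided dg ideal $J$ is h-projective on either side. For two such ideals, multiplication identifies $J\otimes J'$ with $JJ'$.*

*Proof.* (a) Choose a $\mathbf k$-linear quasi-isomorphism $H^*(M)\to M$, with cone $Z\supset M$. The dg algebra of linear endomorphisms of $Z$ preserving $M$ surjects onto $\mathrm{End}_k(M)$. The kernel $\mathrm{Hom}_k(Z/M,Z)$ is acyclic. So the action of $A$ on $M$ lifts to $Z$, one arrow at a time. Since $Z$ is acyclic, $M\simeq(Z/M)[-1]$, and this module has zero differential.

(b) The underlying graded algebra of $A$ is hereditary by (2.1). Hence $J$ is projective as a graded module. Tensoring (2.1) with $J$, underived, gives a graded-split resolution of $J$ by two semi-free modules. So $J$ is h-projective. The last claim follows from flatness. ∎

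The next lemma is a form of the standard ghost lemma.

**Lemma 2.3.** *Let $f=f_1\cdots f_\ell$ and $g=g_1\cdots g_\ell$ be composites of morphisms of right and left modules respectively. Suppose that*
$$H^s(f_j)\otimes_kH^t(g_j)=0\quad\text{for all $j$, whenever } s+t\in i+I.$$
*Then $H^i(f\otimes g)=0$. In particular,*
$$\begin{aligned}\operatorname{top}(M\otimes M')&\le\operatorname{top}M+\operatorname{top}M'+b-1,\\ \operatorname{bot}(M\otimes M')&\ge\operatorname{bot}M+\operatorname{bot}M'-a-1.\end{aligned}\tag{2.2}$$

*Proof.* The complex $M\otimes M'$ is a natural retract of $M\otimes R_S\otimes M'$. The latter has a natural filtration with $\ell$ quotients. One quotient is $M\otimes_{\mathbf k}M'$. The others are $Me\otimes_ke'M'[1-|v|]$, for $v=eve'$ in $S$.

The $H^i$ of each quotient involves only terms $H^s(M)\otimes_kH^t(M')$ with $s+t\in i+I$. Each $f_j\otimes g_j$ therefore lowers the induced filtration on $H^i$ by one step. For (2.2), take all the maps to be identities. ∎

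### 2.2 The completion

Replace each $L\in\mathcal L$ by a finite-dimensional model with zero differential. We may assume that $A$ acts on each $L$ through the whole of $\mathrm{End}_k(L)$.

To arrange this, adjoin a pair of arrows $w,dw$ for each element of a basis of $\mathrm{End}_k(L)$ adapted to degrees and vertices. Let $w$ act by that element on $L$, and by zero on the other members of $\mathcal L$. This changes $A$ by a quasi-isomorphism, and $S$ still controls it.

Let $J_L$ be the annihilator of $L$. Let $\mathcal J$ be the set of finite products of the ideals $J_L$, including the empty product $A$. It is directed downwards.

For an augmentation, replace $\mathbf k$ by its one-dimensional summands. No new arrows are then needed, and $\mathcal J$ is mutually cofinal with the powers of the augmentation ideal.

**Lemma 2.4.** *For $J\in\mathcal J$, the module $A/J$ lies in $\operatorname{thick}\mathcal L$, and $J$ is perfect on either side. For perfect $M$, the map induced by $\Psi$ on $H^i(M)=\mathrm{Hom}(A,M[i])$ is the natural map*
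$$H^i(M)\longrightarrow\varprojlim_{J\in\mathcal J}H^i(M\otimes A/J).$$

*Proof.* We have $A/J_L\cong L^*\otimes_kL$ and $J/JJ_L=J\otimes A/J_L$. The first claim follows by induction on the number of factors, since finite modules are perfect.

Take $M$ h-projective. Every module map $M\otimes J\to L$ vanishes on the image of $M\otimes JJ_L$. Hence $\operatorname{colim}\Psi(M\otimes J)=0$, and so $\Psi M\simeq\operatorname{hocolim}\Psi(M\otimes A/J)$.

For $Q\in\operatorname{thick}\mathcal L$, Yoneda's lemma gives $Q\simeq\mathrm{RHom}(\Psi Q,\Psi A)$. Therefore
$$\mathrm{RHom}(\Psi M,\Psi A)\simeq\operatorname{holim}M\otimes A/J.$$
The terms are finite, so this homotopy limit is the dual of the filtered colimit of their duals. Its cohomology is thus the inverse limit of the cohomologies. ∎

Call a degree $i$ **good** if for every $J\in\mathcal J$ there is $J'\subset J$ in $\mathcal J$ such that $H^i(J')\to H^i(J)$ is zero.

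In a good degree each $H^i(J)$ is finite-dimensional, since it embeds in some $H^i(J/J')$. Condition (5) of Theorem A says precisely that all degrees in $I$ are good.

## 3. Duality is decided in finitely many degrees

Over a non-connective algebra, the usual truncations of complexes are not available for modules. The next lemma provides a substitute after shrinking the ideal.

**Lemma 3.1.** *Suppose that all degrees in $I$ are good. For each $J\in\mathcal J$ there are $J'\subset J$ in $\mathcal J$ and a right $A$-linear chain map $f:J'\to J$ such that*
$$H^j(f)=\begin{cases}\text{the map induced by inclusion},&j>0,\\0,&j\le0.\end{cases}$$
*The same holds with "left" in place of "right".*

*Proof.* Choose a quasi-isomorphism $q:J\to H$ to a right module with zero differential, and put $U=H^*$. Let $T$ be a model with zero differential of the left module $\operatorname{colim}_{J'\subset J}(J')^*$. By hypothesis, in the degrees
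$$-I=[-a-1,\;b-1]$$
the space $U$ is finite-dimensional and $T$ is zero.

Let $\pi_H$ be the projection of $H$ onto its positive degrees. Let $\pi_U$ and $\pi_T$ be the projections onto negative degrees, so that $\pi_U$ is the transpose of $\pi_H$. We use the following elementary fact.

> (∗) If a linear map has degree in $[-a-1,b]$, its commutator with the projections onto negative degrees has image in degrees $-I$.

Indeed, the commutator vanishes on a homogeneous element unless its degree and the degree of its image lie on opposite sides of $-\tfrac12$.

*The obstruction.* Regard $U\otimes_kH$ as the bimodule of finite-rank operators on $H$, and also, by transposition, as a sub-bimodule of $\mathrm{End}_k(U)$. By (∗), the commutator of $\pi_H$ with the action of any $v\in S$ has finite rank. So the inner derivation of $\pi_H$ restricts to a closed derivation
$$\theta:A_S\to U\otimes_kH.$$

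*It vanishes over $T$.* The dual of $q$ gives a morphism $U\to T$ in the derived category. Computing such morphisms with (2.1), we represent it by an extension of dg modules
$$0\to T[-1]\to E\to U\to0,$$
with $E=T[-1]\oplus U$ as a graded $\mathbf k$-module. The off-diagonal entry of the differential is a map $U\to T$ of degree $0$. The off-diagonal entry of the action of $v$ is a map $U\to T$ of degree $|v|-1$.

The operator $\pi_E=\pi_T\oplus\pi_U$ is a chain map, so its inner derivation is closed. Let $v\in S$. By (∗), both entries of $[\pi_E,v]$ with target $T$ vanish. The only remaining entry is $\theta(v)$. Hence $[\pi_E,v]$ lies in the dg sub-bimodule
$$E\otimes_kH\subset\mathrm{Hom}_k(U,E)\subset\mathrm{End}_k(E).$$
By the Leibniz rule, $[\pi_E,-]$ is a closed derivation $A_S\to E\otimes_kH$ lifting $\theta$. It follows that $\theta$ maps to zero in $H^0\mathrm{Der}(A_S,T\otimes_kH)$.

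*Conclusion.* Since $\mathrm{Der}(A_S,-)$ commutes with filtered colimits, $\theta$ becomes exact with coefficients in $(J')^*\otimes_kH$ for some $J'\subset J$. It is therefore exact with coefficients in $Y=\mathrm{Hom}_k(J',H)$, where it is the inner derivation of $y=\pi_Hq|_{J'}$.

We obtain a bimodule map $R_S\to Y$ sending $1\otimes1$ to $y$. Composing with $\sigma$ gives an element of
$$\mathrm{Hom}_{D(A^e)}(A,Y)=\mathrm{Hom}_{D(A)}(J',H)$$
that induces the same map on cohomology as $y$. Compose it with $q^{-1}$, and represent the result by a chain map using Lemma 2.2(b). The left version follows by passing to $A^{\rm op}$. ∎

**Theorem 3.2.** *If all degrees in $I$ are good, then all degrees are good.*

*Proof.* Let $i\ge a+2$, and assume inductively that $1,\dots,i-1$ are good. Call a map between nested ideals of $\mathcal J$ *special* if on cohomology it agrees with the inclusion in degrees $\ge i$ and vanishes in degrees $<i$.

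Shrinking the source in Lemma 3.1 shows that every $J\in\mathcal J$ receives a special right-linear map and a special left-linear map. Given $J$, choose

- a composite $f:J'\to J$ of $\ell$ special right-linear maps;
- a composite $g:J''\to J'$ of $\ell$ special left-linear maps.

Since $2i>i+a+1$, Lemma 2.3 shows that $f\otimes g:J'J''\to JJ'\subset J$ vanishes on $H^i$. On the other hand, for $x\in J'$ and $y\in J''$,
$$(f\otimes g)(xy)=f(x)g(y)=f(xg(y))=f(g(xy)).$$
The right side induces the map of the inclusion on $H^i$. Thus $H^i(J'J'')\to H^i(J)$ is zero, and $i$ is good.

For $i\le-b$, use downward induction, and replace the map $f$ of Lemma 3.1 by the inclusion minus $f$. This gives maps that agree with the inclusion in degrees $\le i$ and vanish in degrees $>i$. Since $2i<i+1-b$, the same argument applies. ∎

**Proof that (1), (2), (3) and (5) are equivalent.** By Lemma 2.4,
$$H^i(\widehat A)=\big(\operatorname{colim}H^i(A/J)^*\big)^*.$$

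Suppose that all degrees in $I$ are good. By Theorem 3.2, every $H^i(A)$ is finite-dimensional and $\operatorname{colim}H^i(J)^*=0$ for all $i$. Hence $\operatorname{colim}H^i(A/J)^*=H^i(A)^*$. This gives (1), and with it (2) and (3). It remains to show that (2) and (3) each imply that the degrees in $I$ are good.

Assume (2). An infinite-dimensional dual space has uncountable dimension. So for $-b\le i\le a+1$ the space $H^i(A)$ is finite-dimensional, and $\operatorname{colim}H^i(A/J)^*\to H^i(A)^*$ is bijective. The long exact sequence gives $\operatorname{colim}H^i(J)^*=0$ for $i\in I$. These spaces $H^i(J)$ are finite-dimensional, so $i$ is good.

Assume (3), and let $i\in I$. Suppose that $z\in H^i(J)$ lies in the image of $H^i(J')$ for every $J'\subset J$ in $\mathcal J$. By Lemma 2.4, $\Psi$ kills $z$, so $z=0$. These images form a directed family of subspaces of a finite-dimensional space, with zero intersection. One of them is therefore zero. ∎

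## 4. Duality is automatically an equivalence

In this section all degrees are good. Morphisms of bimodules are taken in $D(A^e)$, and $\iota$ denotes the inclusion of an ideal in $A$.

### 4.1 Separating positive and negative degrees

**Proposition 4.1.** *There are $J\in\mathcal J$ and bimodule morphisms $f_\pm:J\to A$ such that:*

*(a) $f_++f_-=\iota$ and $f_+\otimes f_-=f_-\otimes f_+=0$;*

*(b) $f_\pm$ factors through a bimodule $P_\pm$, where $\operatorname{bot}P_+\ge a+2$ and $\operatorname{top}P_-\le-b$.*

*Proof. Step 1: a natural splitting.* For a bimodule $Y$, put
$$\mathcal R(Y)=\operatorname{colim}_J\mathrm{Hom}_{D(A^e)}(J,Y)=HH^0\big(A^e,\operatorname{colim}_J\mathrm{Hom}_k(J,Y)\big).$$
The equality uses the smoothness of $A^e$. The quotient below is a graded variant of the Calkin construction in [Ef].

The maps vanishing on $J$ in all but finitely many degrees form a dg $A^e$-sub-bimodule of $\mathrm{Hom}_k(J,Y)$. Its cohomology is $\bigoplus_j\mathrm{Hom}(H^j(J),H^{j+*}(Y))$. This has zero colimit over $J$, because every degree is good.

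The quotient by this sub-bimodule is the direct sum of the bimodules of germs of maps as the source degree tends to $+\infty$ and to $-\infty$. Their cohomologies are the corresponding germs of maps $H^*(J)\to H^*(Y)$. We obtain a natural splitting $\mathcal R=\mathcal R_+\oplus\mathcal R_-$ with two properties:

- $\mathcal R_-(Y)=0$ if $\operatorname{bot}Y>-\infty$;
- elements of $\mathcal R_-(Y)$ induce zero on $H^j$ for $j\gg0$.

The mirror statements hold for $\mathcal R_+$.

*Step 2: idempotents.* Tensor product makes $\mathcal R(A)$ a ring with unit $\iota$. Write $\iota=e_++e_-$ according to the splitting. Likewise write $\mathrm{id}_J=e^J_++e^J_-$ in $\mathcal R(J)$, so that $\iota e_\pm^J=e_\pm$.

Let $f:J\to A$ represent $e_+$. Naturality gives $fe^J_-=0$. For any $g:J'\to J$, we have $f\otimes\iota g=fg$ in $\mathcal R(A)$, because the two maps $1\otimes\iota$ and $\iota\otimes1$ from $J\otimes J$ to $J$ coincide. Hence $e_+e_-=0$, and $e_\pm$ are complementary idempotents.

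*Step 3: factorisations.* The map $f$ agrees with $\iota$ on $H^j$ for $j\gg0$. It is bijective there, since $A/J$ is finite. Its fibre $F$ therefore has $\operatorname{top}F<\infty$. Since $fe_-^J=0$, the class $e_-$ factors through $F$.

Fix $t$. Repeatedly attach free bimodule cells to $A$ to kill all cohomology in degrees $\le-t$. This gives a triangle $Z\to A\to Z'$ with $\operatorname{bot}Z'>-t$. Here $Z$ is built by extensions, sums and filtered colimits from the bimodules $A^e[j]$ with $j\ge t$. Since $\mathcal R_-(Z')=0$, the class $e_-$ factors through $Z$.

It follows that $e_-=e_-^3$ factors through $P_-=F\otimes Z\otimes F$. This bimodule is built from the $F\otimes_kF[j]$ with $j\ge t$. So $\operatorname{top}P_-\le2\operatorname{top}F-t$, which is at most $-b$ for large $t$.

The mirror construction, which kills cohomology in degrees $\ge t$, gives $P_+$. Finally, choose representatives $f_\pm$ of $e_\pm$ on an ideal small enough for the identities in (a) to hold. ∎

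Fix these data. By (a) and (2.2), the inclusion of $J^n$ satisfies
$$\iota=f_+^{\otimes n}+f_-^{\otimes n},\qquad \operatorname{bot}P_+^{\otimes n}\ge n,\qquad \operatorname{top}P_-^{\otimes n}\le-n.\tag{4.1}$$
Write $J$ as a product of ideals $J_L$, and let $\mathcal L_0\subset\mathcal L$ be the finite set of modules that occur.

**Corollary 4.2.** *We have $\operatorname{holim}J^n=0$. Duality holds for $\mathcal L_0$, and $\operatorname{thick}\mathcal L_0=D_{\rm fd}(A)$.*

*Proof.* Fix $i$ and $m$. Since $J^m$ is perfect, $H^i(J^m\otimes P_\pm^{\otimes n})=0$ for $n\gg0$. By (4.1), $H^i(J^{m+n})\to H^i(J^m)$ is then zero. The powers of $J$ are cofinal among the ideals associated with $\mathcal L_0$. This proves the first two claims.

Let $M$ be finite. By (4.1) and (2.2), the map $H^0(M\otimes J^n\otimes M^*)\to H^0(M\otimes M^*)$ vanishes for $n\gg0$. Its dual is $\mathrm{Hom}(M,M)\to\mathrm{Hom}(M\otimes J^n,M)$. Thus $M\otimes J^n\to M$ is zero, and $M$ is a retract of $M\otimes A/J^n\in\operatorname{thick}\mathcal L_0$. ∎

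### 4.2 A Nakayama lemma

Call a right module $M$ *admissible* if

- $\operatorname{holim}_n M\otimes J^n=0$, and
- $M\otimes Y$ is finite for every finite left module $Y$.

Use the symmetric definition for left modules. If $M$ is admissible, so is each $M\otimes J^m$, and
$$H^i(M)=\varprojlim_nH^i(M\otimes A/J^n).\tag{4.2}$$

**Proposition 4.3.** *Every admissible module is perfect.*

*Proof.* Steps 1 and 2 are stated for $f_-$ and right modules. The same proofs apply to $f_+$ with the inequalities reversed, and to left modules.

*Step 1. There is $q$ such that, for every admissible $M$, the map $1\otimes f_-^{\otimes q}:M\otimes J^q\to M$ vanishes on $H^i$ for $i\gg0$.*

Factor $f_-=\beta_0\alpha_0$ through $P_-$. Choose $r$ so large that
$$P=J\otimes J\otimes P_-^{\otimes r}$$
has $\operatorname{top}P\le1-b$. This is possible because $J^2$ is perfect. (For $f_+$, require $\operatorname{bot}P\ge a+1$.) Put $q=r+2$ and
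$$\alpha=1\otimes1\otimes\alpha_0^{\otimes r}:J^q\to P,\qquad \beta=\iota\otimes f_-\otimes\beta_0^{\otimes r}:P\to A.$$
The map $\beta$ factors through $\iota:J\to A$. Since $\iota\otimes f_-=f_-\otimes f_-$, we have $\beta\alpha=f_-^{\otimes q}$ and $f_+\otimes\beta=0$. Hence
$$\iota\otimes\beta=\beta\alpha\otimes\beta:\;J^q\otimes P\to A.\tag{4.3}$$

Let $i>\operatorname{top}(M\otimes A/J^q)$. By (2.2), $H^i(M\otimes A/J^q\otimes P^{\otimes n})=0$ for every $n$. So any class $z_n\in H^i(M\otimes P^{\otimes n})$ lifts to $H^i(M\otimes J^q\otimes P^{\otimes n})$. Applying $\alpha$ to the lift gives a class $z_{n+1}\in H^i(M\otimes P^{\otimes(n+1)})$. For $n\ge1$, equation (4.3) shows that $z_n$ and $z_{n+1}$ have the same image in $H^i(M)$ under the tensor powers of $\beta$.

Given $z\in H^i(M\otimes J^q)$, start with $z_1=(1\otimes\alpha)z$. The common image is $(1\otimes f_-^{\otimes q})z$. It comes from $H^i(M\otimes J^n)$ for every $n$, because $\beta^{\otimes n}$ factors through $J^n$. By (4.2) it is zero.

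*Step 2. For admissible $M$ and any $s$, the map $1\otimes f_-^{\otimes n}:M\otimes J^n\to M$ vanishes on $H^{\ge-s}$ for $n\gg0$.*

Apply Step 1 to the modules $M\otimes J^{qj}$ for $0\le j<\ell$. It shows that $\phi=1\otimes f_-^{\otimes q\ell}$ is a composite of $\ell$ maps, each vanishing on cohomology above some degree. By Lemma 2.3 and (4.1), the tensor product of $\phi$ with the identity of $P_-^{\otimes n}$ vanishes on $H^{\ge-s}$ for $n\gg0$. The map $1\otimes f_-^{\otimes(q\ell+n)}$ factors through this tensor product.

*Step 3. For admissible right and left modules $M$ and $M'$,*
$$M\otimes M'\simeq\operatorname{holim}_nM\otimes A/J^n\otimes M'.\tag{4.4}$$

Fix $i$, and choose $s$ with $-2s<i+1-b$. By repeated use of Step 2, for large $n$ both $1_M\otimes f_-^{\otimes n}$ and $f_-^{\otimes n}\otimes1_{M'}$ are composites of $\ell$ maps vanishing on $H^{\ge-s}$. By Lemma 2.3, $1\otimes f_-^{\otimes2n}\otimes1$ vanishes on $H^i$. The same holds for $f_+$. So by (4.1),
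$$H^i(M\otimes J^{2n}\otimes M')\to H^i(M\otimes M')$$
is zero for large $n$. Applying this to each $M\otimes J^m$ shows that the tower $H^i(M\otimes J^n\otimes M')$ is pro-zero. This proves (4.4).

*Step 4.* Take $M'=\mathrm{RHom}_A(M,A)$. For perfect $X$ we have $X\otimes M'=\mathrm{RHom}_A(M,X)$. Hence
$$\operatorname{holim}J^n\otimes M'=\mathrm{RHom}_A(M,\operatorname{holim}J^n)=0.$$
For finite $X$, the complex $X\otimes M'=(M\otimes X^*)^*$ is finite. Thus $M'$ is admissible.

Each $M\otimes A/J^n$ is finite, hence perfect. So (4.4) says that the evaluation map
$$M\otimes M'\longrightarrow\operatorname{holim}\mathrm{RHom}_A(M,M\otimes A/J^n)=\mathrm{RHom}_A(M,M)$$
is a quasi-isomorphism. Write the first factor $M$ as a filtered homotopy colimit of perfect modules. The identity of $M$ then factors through one of them, so $M$ is perfect. ∎

### 4.3 Proofs of Theorem A and Corollary B

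Clearly (4) implies (1). Assume (1), so that all degrees are good. The contravariant functor $\Psi$ has the adjoint
$$\Theta N=\mathrm{RHom}_{\mathcal B}(N,\Psi A).$$
For a perfect left module $Y$ we have $\Theta N\otimes Y=\mathrm{RHom}_{\mathcal B}(N,\Psi A\otimes Y)$.

Take $Y=L^*$ with $L\in\mathcal L$. Then $\Psi A\otimes L^*=\mathcal B(-,L)^*$, and therefore
$$\Theta N\otimes L^*\simeq N(L)^*.\tag{4.5}$$
In particular, $\Theta$ is conservative.

Next take $Y=J^n$. Each $L$ is perfect, so $\operatorname{holim}L\otimes J^n=0$. It follows that $\operatorname{holim}\Theta N\otimes J^n=0$.

Let $N\in D_{\rm fd}(\mathcal B^{\rm op})$. By (4.5) and Corollary 4.2, $M=\Theta N$ is admissible, hence perfect. By (1), the unit $M\to\Theta\Psi M$ is invertible. The triangle identity then shows that $\Theta$ inverts $N\to\Psi M$. Thus $N\simeq\Psi M$, which proves (4).

Since $\operatorname{thick}\mathcal L=D_{\rm fd}(A)$, statement (4) is the definition of reflexivity of $A$. The remaining assertions were proved in Section 3 and Corollary 4.2. This proves Theorem A. ∎

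For Corollary B, semireflexivity is condition (1) with $\mathcal L$ a set of representatives of all finite modules.

In the setting of [GG], the smooth category has a split-generator, so it is Morita equivalent to a dg algebra. Gao and Gao show that morphisms between perfect modules are finite-dimensional in each degree, and that the linear dual of $\Psi$ is fully faithful. Theorem A therefore gives reflexivity, which is their criterion. ∎

## 5. Sharpness and two criteria

**Example 5.1. Neither end of $I$ can be removed in Theorem 3.2.** Let $A$ be the Kronecker algebra, with parallel arrows $x,y$ of degrees $-a,b$ and zero differential. Let $L$ be a two-dimensional module on which $x$ is an isomorphism between the two vertices and $y=0$.

Localising a path algebra at an arrow is a homological epimorphism. The localisation $A[x^{-1}]$ is a graded $2\times2$ matrix algebra over $k[u]$, where $u=x^{-1}y$ has degree $a+b>0$. The module $L$ corresponds to $k[u]/(u)$, for which duality holds. So $\widehat A=A[x^{-1}]$.

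The map $c$ is injective, and its cokernel begins with $x^{-1}$ in degree $a$. Hence all degrees $\le a$ are good, but $a+1$ is not.

Exchanging the roles of $x$ and $y$ gives a cokernel with top degree $-b$. Then all degrees $\ge2-b$ are good, but $1-b$ is not.

These examples also show that an interval of degrees in condition (2) must contain both $-b$ and $a$. I do not know whether the degree $a+1$ is needed there.

**Corollary 5.2.** *Suppose that $A$ has finitely many arrows, which carry positive integer weights preserved by the differential. Let $\mathbf k$ be the augmentation that kills the arrows. Duality holds for $\mathbf k$ if and only if $H^i(A)$ is finite-dimensional for $i\in I$.*

*Proof.* The powers of the augmentation ideal are mutually cofinal with the ideals $A_{\ge w}$ of weight at least $w$. Since $H^i(A_{\ge w})=H^i(A)_{\ge w}$, and each weight space is finite-dimensional, $i$ is good exactly when $H^i(A)$ is finite-dimensional. ∎

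Now let $G$ be the sum of the cocores of a graded Weinstein manifold of dimension at least four, and let $A$ be a model of $CW^*(G,G)$. Let $\mathcal L=\{\Sigma_1,\dots,\Sigma_r\}$ consist of Lagrangian spheres, with arbitrary intersections and gradings.

The inverse twist functors fit into triangles
$$\tau_j^{-1}X\to X\to\mathrm{Hom}^*(X,\Sigma_j)^*\otimes_k\Sigma_j.$$
These are the functors that describe Dehn twists in Seidel's exact triangle [Se]. With $\tau=\tau_1\cdots\tau_r$, we get a tower $G\leftarrow\tau^{-1}G\leftarrow\tau^{-2}G\leftarrow\cdots$.

**Corollary 5.3.** *Duality holds for $\mathcal L$ if and only if, for each $m$, there is $n\ge m$ such that*
$$HW^i(G,\tau^{-n}G)\to HW^i(G,\tau^{-m}G)$$
*vanishes for all $i\in I$.*

*Proof.* Put $X_n=\tau^{-n}G$. The cones of the maps $X_{n+1}\to X_n$ lie in $\operatorname{thick}\mathcal L$. By the triangles, each of these maps induces zero on every $\mathrm{Hom}^*(-,\Sigma_j)$. By the calculus of fractions,
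$$\operatorname{colim}\mathrm{Hom}(X_n,Y)=\mathrm{Hom}_{\mathrm{Perf}A/\operatorname{thick}\mathcal L}(G,Y)$$
for all perfect $Y$.

The powers of $J_{\Sigma_1}\cdots J_{\Sigma_r}$ have the same two properties. By Yoneda's lemma, the two towers are pro-isomorphic. So the stated condition says that the degrees in $I$ are good. ∎

## 6. Embedded Lagrangians

Let $A$ be a model of the endomorphism algebra of the cocores of $W$. For $K$ as in Theorem C, put $R=C_{-*}(\Omega K)$. We use three known results.

- **Abouzaid [Ab].** The category $\mathcal W(T^*K)$ is Morita equivalent to $R$.
- **Sylvan [Sy, Theorem 1.8].** If a Liouville subdomain and the ambient manifold are both Weinstein, then Viterbo restriction is a homological epimorphism. Thus $D(A)\to D(R)$ preserves perfect objects and has a fully faithful right adjoint $\rho$.
- **The connective case [Bo, Fu, BGO].** If $\pi_1K$ is a finite $p$-group, then duality holds for the trivial $R$-module $k$.

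Call an object $X$ *point-like* if $\mathrm{Ext}^{<0}(X,X)=0$ and $\mathrm{End}(X)=k$. Both the $A$-module $K$ and the $R$-module $k$ are point-like, since their Ext algebra is $H^*(K)$. The next argument is in the spirit of Fukaya, Seidel and Smith [FSS].

**Lemma 6.1.** *If $X$ and $M\in\operatorname{thick}X$ are point-like, then $M$ is a shift of $X$.*

*Proof.* The category $\operatorname{thick}X$ has a bounded t-structure whose heart has finite length and has $X$ as its only simple object [KN]. Let $M_s$ and $M_t$ be the lowest and highest nonzero cohomology objects of $M$, in degrees $s\le t$. A surjection $M_t\to X$ and an injection $X\to M_s$ give a morphism
$$M\to M_t[-t]\to X[-t]\to M_s[-t]\to M[s-t].$$
It is nonzero on the $t$-th cohomology object, so $s=t$. It is then a nonzero scalar, and therefore $M\cong X[-t]$. ∎

**Proof of Theorem C.** Suppose that duality holds for $K$. By Theorem A, $D_{\rm fd}(A)=\operatorname{thick}K$.

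Let $K'$ be any Lagrangian as in the theorem, with corresponding $R'$ and $\rho'$. The module $\rho'(k)$ is finite by adjunction, and it is point-like. By Lemma 6.1 it is a shift of $K$.

The image of $\rho'$ is a thick subcategory closed under products and sums. It contains $K$, so it contains $A\simeq\operatorname{holim}A/J_K^n$. It is therefore all of $D(A)$. Thus Viterbo restriction to $T^*K'$ is a Morita equivalence, and duality holds for the $R'$-module $k$.

Apply Theorem A to $R'$. The algebra $H^0(R')=k[\pi_1K']$ is finite-dimensional, so $\pi_1K'$ is finite. Every simple representation lies in $\operatorname{thick}k$ and is therefore trivial. Hence $\pi_1K'$ is a finite $p$-group. Both conditions thus hold for every $K'$, including $K$.

Conversely, suppose that both conditions hold for $K$. Then duality holds for the $R$-module $k$, and $k$ split-generates $D_{\rm fd}(R)$. Under the Morita equivalence, $K$ becomes a finite point-like $R$-module. By Lemma 6.1 it is a shift of $k$, so duality holds for $K$. ∎

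**Corollary 6.2.** *Let $\Lambda$ be a Legendrian sphere in the boundary of a subcritical Weinstein domain of dimension at least four with $c_1=0$. Let $L$ be a connected embedded exact filling of Maslov class zero, and suppose that the capped manifold $\overline L$ is spin. The following are equivalent.*

1. *The map (1.1) is a quasi-isomorphism.*
2. *$\pi_1\overline L$ is a finite $p$-group and $CE^*(\Lambda)\simeq C_{-*}(\Omega\overline L)$.*
3. *$H^{>0}(CE^*(\Lambda))=0$, and $H^0(CE^*(\Lambda))$ is finite-dimensional and local.*

*Proof.* Attach a Weinstein handle along $\Lambda$ to obtain $W\supset\overline L$. Its cocore $C$ generates $\mathcal W(W)$, and $CW^*(C,C)\simeq CE^*(\Lambda)$ by [EL, Theorem 2].

Assume (1). The augmentation module has Ext algebra $H^*(\overline L)$ by [EL, Theorem 4], and it split-generates the finite modules. By Lemma 6.1, the module $\overline L$ is a shift of it. So Theorem C applies.

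The cocore becomes a perfect module $P$ over $R=C_{-*}(\Omega\overline L)$, with $\mathrm{Hom}^*(P,k)$ one-dimensional. Since $R$ is connective with finite-dimensional local $H^0$, a minimal resolution shows that $P$ is a shift of $R$. This proves (2).

Statement (2) clearly implies (3).

Assume (3), and choose a semi-free model with arrows in degrees $\le0$. We may take $b=1$, and all positive degrees are good. Let $J$ be the augmentation ideal and $\mathfrak m=H^0(J)$. Then $H^0(J^n)$ is the $n$-th tensor power of $\mathfrak m$ over $H^0(CE^*(\Lambda))$, and the transition maps are multiplications. Since $\mathfrak m$ is nilpotent, degree $0$ is good. Theorem A gives (1). ∎
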